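\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A One-Sided Quasi-stability Estimate---A Short Proof of Smooth,\\ Finite Dimensional Attractors for Piston-Theoretic Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Howell, Lasiecka and Webster proved that a clamped Berger or von Karman plate, subject to non-conservative lower order forces and any positive internal damping, has a smooth global attractor of finite fractal dimension. We give a short proof which treats both nonlinearities at once. It rests on one differential inequality for the relative energy of two solutions, in which the critical term involves the velocity of only one of them. Comparing solutions with their weak limit then gives quasi-stability on every bounded set, with no prior knowledge of compactness. A time average gives compactness and smoothness together, and a covering argument bounds the dimension. The same estimate yields a smooth exponential attractor, finite dimensional in the energy space, for both plates and without large damping.

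\smallskip\noindent{\bf Key terms}: von Karman plate, Berger plate, relative energy, quasi-stability, global attractor, exponential attractor
\end{abstract}

\section{Introduction}
This paper concerns the long-time behavior of a damped nonlinear plate whose dynamics have no gradient structure. Its purpose is to give a simpler proof of the main theorem of Howell, Lasiecka and Webster \cite{HLW}. The standard terminology on attractors is collected in the Appendix.

\subsection{Motivation: Panel Flutter}
In linear piston theory, a fast gas flow acts on a panel through the pressure $-\mu(u_t+Uu_{x_1})$. The first term damps the motion, while the second can supply energy indefinitely. Trajectories therefore need not approach equilibria, and the integral $\int_0^\infty\|u_t\|^2dt$ need not be finite. Since the damping is determined by the flow, one wants results which do not require it to be large.

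\subsection{Model}
Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary $\Gamma$. As in \cite{HLW}, consider
\begin{equation}\label{plate}
\begin{cases}
u_{tt}+\Delta^2u+ku_t+f(u)=p+Lu&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\Gamma,\\
u(0)=u_0,\quad u_t(0)=u_1.
\end{cases}
\end{equation}
Here $k>0$, $p\in L^2(\Omega)$, and $L:H^{2-\sigma}(\Omega)\to L^2(\Omega)$ is a bounded linear operator for some $\sigma>0$. The nonlinearity is one of
\[
f_B(u)=\big(b-b_0\|\nabla u\|^2\big)\Delta u\quad\text{(Berger)},\qquad
f_V(u)=-[u,v(u,u)+F_0]\quad\text{(von Karman)},
\]
with $b\in\mathbb R$, $b_0>0$ and $F_0\in H^4(\Omega)$. The bracket is $[u,w]=u_{x_1x_1}w_{x_2x_2}+u_{x_2x_2}w_{x_1x_1}-2u_{x_1x_2}w_{x_1x_2}$, and the Airy stress function $v(u,w)\in H^2_0(\Omega)$ solves $\Delta^2v(u,w)=-[u,w]$.

\smallskip\noindent{\bf Notation:} We write $H=L^2(\Omega)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and $V=H^2_0(\Omega)$. The norm of $H^s(\Omega)$ is $\|\cdot\|_s$. The energy space and the smooth space are
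\[
Y=V\times H,\qquad W=\big(H^4(\Omega)\cap V\big)\times V.
\]
Closed balls of $W$ are compact in $Y$. Constants $C$ may depend on the data of \eqref{plate} and on the bounded set under consideration.

\subsection{Well-Posedness}
A solution always means a generalized (that is, mild) solution $y=(u,u_t)\in C([0,T];Y)$. These generate a dynamical system $(S_t,Y)$, as we recall in Sections \ref{sec:form} and \ref{sec:diss}. Well-posedness for $f_V$ relies on the sharp regularity of the Airy function \cite{FHLT}, \cite[Section 1.4]{CL}:
\begin{equation}\label{airy}
\|v(u,w)\|_{W^{2,\infty}(\Omega)}\le C\|u\|_2\|w\|_2,\qquad u,w\in V.
\end{equation}
This is the only result on nonlinear plates that we use without proof.

\subsection{Results and Discussion}
\subsubsection{Main Results}
In all three statements, $f=f_B$ or $f=f_V$, and $k>0$ is arbitrary. The first is \cite[Theorem 1.3]{HLW}. (We follow the numbering of the arXiv version.)

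\begin{theorem}\label{th:main}
The system $(S_t,Y)$ has a compact global attractor $\cA$. It is a bounded subset of $W$, and its fractal dimension in $Y$ is finite.
\end{theorem}

We deduce it from the following quasi-stability estimate.

\begin{theorem}\label{th:qs}
Let $\gamma=k/4$. For each bounded set $B\subset Y$ there is a constant $C_B$ such that any two solutions $u,w$ starting in $B$ satisfy, with $z=u-w$ and $Z=(z,z_t)$,
\begin{equation}\label{qs}
\|Z(t)\|_Y\le C_Be^{-\gamma t}\|Z(0)\|_Y+C_B\sup_{0\le s\le t}\|z(s)\|,\qquad t\ge0.
\end{equation}
\end{theorem}

A short additional argument gives more.

\begin{theorem}\label{th:exp}
The system $(S_t,Y)$ has an exponential attractor $\cM$ which is bounded in $W$ and has finite fractal dimension in $Y$.
\end{theorem}

Theorem \ref{th:exp} contains the other four main results of \cite{HLW} (Theorems 1.4--1.7 there), three of which assume large damping. It also provides the smooth exponential attractor sought in \cite[Conjecture 1]{HLW}, without assuming large damping or a finite dissipation integral. For $f_V$ with small damping, \cite[Section 8.2]{HLW} expresses doubt that quasi-stability can be obtained even near $\cA$. Theorem \ref{th:qs} shows that it holds on every bounded set.

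\subsubsection{Earlier Work}
Quasi-stability is due to Chueshov and Lasiecka \cite{CLmem,CL}. For $f_V$, the proof of Theorem \ref{th:main} in \cite{HLW} follows the method of \cite{GLW,CLW} and handles the critical nonlinearity twice. First, an observability inequality, an identity for the bracket and the iterated limit criterion originating in Khanmamedov's work \cite{Kh} produce a compact attractor. Next, a second bracket identity, estimates in negative Sobolev norms and a finite net for the velocities of both trajectories give quasi-stability on that attractor. Abstract theorems from \cite{CL} then supply smoothness and finite dimension. The Berger plate is treated separately. For nonlinearities of Berger type, quasi-stability on bounded sets is more direct, and it is used in this way in \cite{HLW,Web,BGLW,LRR}. We know of no earlier proof for $f_V$ with arbitrary $k>0$ and $L\ne0$ which avoids the two stages.

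Several of our tools are borrowed. Integrating the critical term by parts in time, and applying quasi-stability to time shifts, come from \cite{CLmem,CL}. Approximating a velocity by elements of $V$ is the idea behind the finite nets of \cite{GLW,CLW,HLW}. The relative energy goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}, and comparison with a weak limit is familiar from Ball's energy method \cite{Ball}. Regularization by time averages is classical in semigroup theory \cite{BB}. The covering arguments are the usual ones \cite{MP,EMZ,CL} (see the survey \cite{CS}), and the last step of Section \ref{sec:exp} is the transitivity argument of \cite{FGMZ}.

\subsubsection{What Is Simpler Here}
\begin{enumerate}
\item Both nonlinearities are described by a symmetric quadrilinear form with a single bound. No later step distinguishes the two plates.
\item The critical term is estimated once, in Lemma \ref{le:one}, under a hypothesis on only one of the two solutions. On a finite time interval every individual solution satisfies this hypothesis, so the lemma applies to a weak limit. This removes the separate proof of asymptotic smoothness, along with the observability inequality, the two bracket identities and the negative norm estimates.
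\item One time average shows that a ball of $W$ attracts exponentially. This gives existence and smoothness of $\cA$ together, and it replaces the decomposition of the dynamics in \cite[Section 6.2]{HLW}. No abstract theorem on quasi-stable systems is needed.
\end{enumerate}
The proof of Theorem \ref{th:main} is complete at the end of Section \ref{sec:both}.

\section{A Common Form for the Two Plates}\label{sec:form}

\begin{lemma}\label{le:Q}
We have $f(u)=Mu+g(u)$, where $M:V\to H$ is linear, bounded and symmetric, and $(g(u),\phi)=Q(u,u,u,\phi)$ for a symmetric quadrilinear form $Q$ on $V$ such that
\begin{equation}\label{Q}
|Q(a_1,a_2,a_3,a_4)|\le C\|a_1\|_2\|a_2\|_2\|a_3\|_2\|a_4\|.
\end{equation}
Moreover, $\Pi(u):=\frac14Q(u,u,u,u)>0$ for $u\neq0$.
\end{lemma}

\begin{proof}
For $f_B$, take $M=b\Delta$ and
\[
q(a_1,a_2;a_3,a_4)=b_0(\nabla a_1,\nabla a_2)(\nabla a_3,\nabla a_4)=-b_0(\nabla a_1,\nabla a_2)(\Delta a_3,a_4).
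\]
For $f_V$, recall that $([a,\phi],\psi)=([a,\psi],\phi)$ for $a\in V$ and $\phi,\psi\in H^2(\Omega)$. Indeed, for smooth functions with $a$ compactly supported, both sides equal $-\int_\Omega(\operatorname{cof}D^2a)\nabla\phi\cdot\nabla\psi$, and the general case follows by density. Hence $Mu=-[u,F_0]$ is symmetric, and it is bounded because $F_0\in W^{2,\infty}(\Omega)$. Take
\[
q(a_1,a_2;a_3,a_4)=\big(\Delta v(a_1,a_2),\Delta v(a_3,a_4)\big)=-\big([a_3,v(a_1,a_2)],a_4\big).
\]
In both cases the second formula shows that $(f(u)-Mu,\phi)=q(u,u;u,\phi)$ and that $q$ obeys the bound \eqref{Q}; for $f_V$ this uses \eqref{airy}. The first formula shows that $q$ is symmetric within each pair and under exchange of the pairs. Thus the average $Q$ of $q$ over the three pairings of its arguments is symmetric and satisfies \eqref{Q}.

Clearly $\Pi\ge0$, with strict positivity for $f_B$ when $u\ne0$. If $\Pi(u)=0$ for $f_V$, then $[u,u]=0$. The classical test function $|x|^2$ gives $0=([u,u],|x|^2)=2(\Delta u,u)$, so $u=0$.
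\end{proof}

By symmetry, the $H$ norm in \eqref{Q} may be placed on any one argument, and $Q$ extends by continuity to the case where that argument lies in $H$. This has two consequences. First, the product rule holds for $Q$ along functions in $C([0,T];V)\cap C^1([0,T];H)$, since a difference quotient occupies only one argument at a time. Second, for $u,w$ in a bounded subset of $V$ and $\phi\in V$,
\begin{equation}\label{lipg}
|(g(u)-g(w),\phi)|\le C\min\big\{\|u-w\|_2\|\phi\|,\ \|u-w\|\,\|\phi\|_2\big\},\qquad|\Pi(u)-\Pi(w)|\le C\|u-w\|.
\end{equation}

Since $|(Mu,u)|\le C\|u\|_2\|u\|$, we can fix $\kappa$ so that the symmetric form of $A=\Delta^2+M+\kappa$ is coercive on $V$. Then $|u|:=\|A^{1/2}u\|$ is an equivalent norm on $V$, and $D(A)=H^4(\Omega)\cap V$ by elliptic regularity. Set $\alpha=k/2$ and $K=L+\kappa+\alpha^2$. The operator $K:V\to H$ is compact, and \eqref{plate} becomes
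\[
(\partial_t+\alpha)^2u+Au=F(u):=p+Ku-g(u).
\]
We give $Y$ the equivalent norm
\[
\|(u,u_t)\|_Y^2=|u|^2+\|u_t+\alpha u\|^2.
\]
The linear part generates a contraction semigroup $e^{t\bA}$ on $Y$, with $D(\bA)=W$ and graph norm equivalent to that of $W$. A mild solution $Z=(z,z_t)$ of $(\partial_t+\alpha)^2z+Az=G$, with $G\in C([0,T];H)$, satisfies the linear energy identity
\begin{equation}\label{energy}
\frac12\frac d{dt}\|Z\|_Y^2+\alpha\|Z\|_Y^2=(G,z_t+\alpha z).
\end{equation}
Solutions of \eqref{plate} are the continuous solutions $y=(u,u_t)$ of
\begin{equation}\label{duhamel}
y(t)=e^{t\bA}y(0)+\int_0^te^{(t-s)\bA}\big(0,F(u(s))\big)\,ds.
\end{equation}
By \eqref{lipg}, $F:V\to H$ is Lipschitz on bounded sets. So solutions exist locally, are unique, and continue as long as they remain bounded. By \eqref{energy}, the difference of two solutions bounded by $R$ in $Y$ satisfies
\begin{equation}\label{lip}
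\|Z(t)\|_Y\le e^{\omega t}\|Z(0)\|_Y,\qquad\omega=\omega(R)>0.
\end{equation}

\section{The Difference of Trajectories}
For $\psi\in H$ and $m\ge1$, let
\[
d_m(\psi)=\min\big\{\|\psi-\phi\|:\ \phi\in V,\ |\phi|\le m\big\}.
\]
The functions $d_m$ are $1$-Lipschitz on $H$ and decrease to zero as $m\to\infty$. Hence they tend to zero uniformly on compact subsets of $H$.

\begin{lemma}[One-sided estimate]\label{le:one}
For each $R>0$ there are $\delta,C_R>0$, independent of $T$ and $m$, with the following property. Let $u,w$ be solutions on $[0,T]$, bounded by $R$ in $Y$, and suppose that $d_m(w_t(t))\le\delta$ on $[0,T]$. Then $z=u-w$ and $Z=(z,z_t)$ satisfy
\[
\|Z(t)\|_Y\le C_Re^{-\gamma t}\|Z(0)\|_Y+C_R\,m\sup_{0\le s\le t}\|z(s)\|,\qquad0\le t\le T.
\]
\end{lemma}

\begin{proof}
Consider the Taylor remainder of the potential at $w$,
\[
\Phi=\Pi(u)-\Pi(w)-(g(w),z)=\tfrac32Q(w,w,z,z)+Q(w,z,z,z)+\tfrac14Q(z,z,z,z).
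\]
Differentiate, and collect the terms containing $z_t$ and those containing $w_t$:
\[
\Phi'=(g(u)-g(w),z_t)+Q(3w+z,z,z,w_t).
\]
Now apply \eqref{energy} with $G=Kz-g(u)+g(w)$. The term $(g(u)-g(w),z_t)$ cancels, and the relative energy $\Lambda=\frac12\|Z\|_Y^2+\Phi$ satisfies
\begin{equation}\label{rel}
\Lambda'+\alpha\Lambda=-\frac\alpha2\|Z\|_Y^2+\alpha\big[\Phi-(g(u)-g(w),z)\big]+(Kz,z_t+\alpha z)+Q(3w+z,z,z,w_t).
\end{equation}
By \eqref{Q} and \eqref{lipg}, $|\Phi|+|(g(u)-g(w),z)|\le C|z|\,\|z\|$. Since $K$ is compact, $\|Kz\|\le\frac\alpha8|z|+C\|z\|$.

For the last term, fix $t$ and choose $\phi\in V$ with $|\phi|\le m$ and $\|w_t-\phi\|\le\delta$. Split $w_t=(w_t-\phi)+\phi$. In \eqref{Q}, put the $H$ norm on $w_t-\phi$ for the first part and on $z$ for the second. This gives
\[
|Q(3w+z,z,z,w_t)|\le C_1\delta|z|^2+C_1m|z|\,\|z\|,\qquad C_1=C_1(R).
\]
With $\delta=\alpha/(8C_1)$, identity \eqref{rel} yields
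\[
\Lambda'+\alpha\Lambda\le-\frac\alpha4\|Z\|_Y^2+Cm\|Z\|_Y\|z\|\le Cm^2\|z\|^2.
\]
Since $\frac14\|Z\|_Y^2-C\|z\|^2\le\Lambda\le C\|Z\|_Y^2$ and $\gamma=\alpha/2$, Gronwall's inequality completes the proof.
\end{proof}

\section{Ultimate Dissipativity}\label{sec:diss}
This step is standard (compare \cite[Section 4]{HLW} and \cite[p.~49]{CL}). We include it to keep the proof complete.

\begin{lemma}\label{le:diss}
All solutions are global. Every bounded subset of $Y$ lies in a bounded, forward invariant, absorbing set.
\end{lemma}

\begin{proof}
We first show that, for each $\epsilon>0$,
\begin{equation}\label{low}
\|Ku\|^2\le\epsilon\big(|u|^2+\Pi(u)\big)+C_\epsilon,\qquad u\in V.
\end{equation}
The set $\{|u|\le1,\ \|Ku\|^2\ge\epsilon\}$ is weakly compact in $V$ and does not contain $0$. On it $\Pi$ is positive and, by \eqref{lipg}, weakly continuous, so $\Pi\ge c_\epsilon>0$ there. By homogeneity, every $u\in V$ satisfies either $\|Ku\|^2\le\epsilon|u|^2$ or $\Pi(u)\ge c_\epsilon|u|^4$. In the second case $\|Ku\|^2\le C|u|^2\le\epsilon\Pi(u)+C_\epsilon$. This proves \eqref{low}.

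Let $\cV(y)=\frac12\|y\|_Y^2+\Pi(u)$. By \eqref{energy}, Young's inequality and \eqref{low} with $\epsilon=\alpha^2/8$,
\[
\cV'=-\alpha\|y\|_Y^2-4\alpha\Pi(u)+(p+Ku,u_t+\alpha u)\le-\alpha\cV+C_0.
\]
Hence solutions are global, and the sets $\{\cV\le r\}$ with $r>C_0/\alpha$ have the required properties.
\end{proof}

We fix one bounded, forward invariant, absorbing set $\cB$.

\section{Analysis of Both Plates}\label{sec:both}
\subsection{Quasi-stability on Bounded Sets}

\begin{proof}[Proof of Theorem \ref{th:qs}]
By Lemma \ref{le:diss} we may assume that $B$ is forward invariant and bounded by $R$. Take $\delta$ and $C_R$ from Lemma \ref{le:one}, and fix $T>0$ with $2RC_Re^{-\gamma T}\le\delta/2$. We claim that there is an $m$ such that
\begin{equation}\label{claim}
d_m(u_t(T))\le\delta\quad\text{for every solution $u$ starting in $B$.}
\end{equation}

Suppose not. Then there are solutions $y^n=(u^n,u^n_t)$ starting in $B$ with $d_n(u^n_t(T))>\delta$. By weak compactness and the Arzel\`a--Ascoli theorem, along a subsequence $y^n(0)$ converges weakly in $Y$ and $u^n\to w$ in $C([0,T];H)$. For each $t$ we then have $u^n(t)\rightharpoonup w(t)$ in $V$. The sequence $F(u^n(t))$ is bounded in $H$, so \eqref{lipg} gives $F(u^n(t))\rightharpoonup F(w(t))$ in $H$. By dominated convergence we may pass to the weak limit in \eqref{duhamel}. The right side of the limiting formula is continuous in $Y$, so $w$ is a solution on $[0,T]$, and it is bounded by $R$.

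The set $w_t([0,T])$ is compact in $H$. Therefore $w$ satisfies the hypothesis of Lemma \ref{le:one} for some $m$, and the lemma asks nothing further of $u^n$. As $u^n\to w$ in $C([0,T];H)$, it gives
\[
\limsup_{n\to\infty}\|u^n_t(T)-w_t(T)\|\le2RC_Re^{-\gamma T}\le\delta/2.
\]
But $d_n(w_t(T))\to0$, so $\limsup d_n(u_t^n(T))\le\delta/2$. This contradiction proves \eqref{claim}.

By forward invariance, \eqref{claim} holds with $T$ replaced by any later time, with the same $m$. Now \eqref{qs} follows from \eqref{lip} on $[0,T]$ and from Lemma \ref{le:one} after time $T$.
\end{proof}

\subsection{Existence and Smoothness of the Attractor}
Let $y(t)=(u(t),u_t(t))$ be a solution in a bounded, forward invariant set, and let $h>0$. Since $\|u(s+h)-u(s)\|\le Ch$, applying \eqref{qs} to $y(\cdot+h)$ and $y$ gives
\begin{equation}\label{shift}
\|y(t+h)-y(t)\|_Y\le Ce^{-\gamma t}\|y(h)-y(0)\|_Y+Ch.
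\end{equation}
Put $\bar y_h(t)=\frac1h\int_t^{t+h}y(s)\,ds$. The integrated form of \eqref{duhamel} (see \cite[Section 3.1]{ABHN}) states that $\bar y_h(t)\in D(\bA)$ and
\[
\bA\bar y_h(t)=\frac{y(t+h)-y(t)}h-\frac1h\int_t^{t+h}\big(0,F(u(s))\big)\,ds.
\]
Consequently,
\begin{equation}\label{avg}
\|\bar y_h(t)\|_W\le C+Ch^{-1}\|y(t+h)-y(t)\|_Y.
\end{equation}

\begin{lemma}\label{le:ball}
There is a closed ball $\cK$ of $W$ such that $\dist(S_t\cB,\cK)\le Ce^{-\gamma t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $y(0)\in\cB$ and choose $h=e^{-\gamma t}$. By \eqref{shift}, $\|y(t+s)-y(t)\|_Y\le Ch$ for $0\le s\le h$. Hence $\|\bar y_h(t)-y(t)\|_Y\le Ce^{-\gamma t}$, while \eqref{avg} gives $\|\bar y_h(t)\|_W\le C$.
\end{proof}

The ball $\cK$ is compact in $Y$ and attracts every bounded set. By the textbook Theorem \ref{th:classical}, there is a compact global attractor $\cA\subset\cK$. In particular, $\cA$ is bounded in $W$.

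\subsection{Finite Dimensionality---Completion of the Proof of Theorem \ref{th:main}}

\begin{lemma}\label{le:cover}
Let $B$ be bounded and forward invariant. There are $T>0$ and $N\in\mathbb N$ such that, for every $n\ge0$, the set $S_{nT}B$ is a union of at most $N^n$ sets of diameter at most $2^{-n}\diam B$.
\end{lemma}

\begin{proof}
Fix $T>0$ with $C_Be^{-\gamma T}\le1/4$. Let $D\subset B$ be nonempty with diameter at most $d$, where $d>0$, and fix a solution $w$ starting in $D$. By \eqref{lip}, the functions $(u-w)/d$, with $u$ a solution starting in $D$, lie in a ball of $C([0,T];V)\cap C^1([0,T];H)$ which does not depend on $D$ or $d$. By the Arzel\`a--Ascoli theorem, this ball is a union of a finite number $N$ of sets whose diameter in $C([0,T];H)$ is at most $1/(4C_B)$. Split $D$ into the corresponding $N$ pieces. By \eqref{qs}, $S_T$ maps each piece to a subset of $B$ of diameter at most $d/4+d/4=d/2$. The lemma follows by induction on $n$.
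\end{proof}

Take $B=\cA$. Since $S_{nT}\cA=\cA$, the fractal dimension of $\cA$ in $Y$ is at most $\log_2N$. This proves Theorem \ref{th:main}.\qed

\section{Exponential Attractor with Arbitrary Damping}\label{sec:exp}

\begin{proof}[Proof of Theorem \ref{th:exp}]
{\bf Step 1: A smooth forward invariant set.} Let $\cS$ be the closure in $Y$ of $\bigcup_{t\ge0}S_t\cK$. It is bounded in $Y$ and forward invariant. If $y(0)\in\cK\subset D(\bA)$, then \eqref{duhamel} gives $\|y(h)-y(0)\|_Y\le Ch$. By \eqref{shift}, $\|y(t+h)-y(t)\|_Y\le Ch$ for all $t,h\ge0$. Passing to the closure,
\begin{equation}\label{time}
\|S_h\xi-\xi\|_Y\le Ch,\qquad\xi\in\cS,\ h\ge0.
\end{equation}
By \eqref{avg}, the averages $\frac1h\int_0^hS_s\xi\,ds$ lie in a fixed closed ball of $W$, and they tend to $\xi$ in $Y$ as $h\to0$. So $\cS$ lies in that ball, and it is compact in $Y$.

\smallskip\noindent{\bf Step 2: Construction and dimension.} Apply Lemma \ref{le:cover} to $\cS$, and put $d=\diam\cS$. Let $E_n$ consist of one point from each nonempty piece of $S_{nT}\cS$. Define
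\[
\cM_0=\bigcup_{n\ge0}\bigcup_{t\ge0}S_tE_n,\qquad\cM=\overline{\cM_0}\subset\cS.
\]
Then $\cM$ is compact, forward invariant and bounded in $W$.

Fix $j\ge1$. A point $S_t\xi$ with $\xi\in E_n$ lies in $S_{jT}\cS$ unless $n<j$ and $t<jT$. By \eqref{time}, the exceptional points lie on at most $jN^j$ curves, each of length at most $CjT$. So $\cM_0$, and hence $\cM$, is covered by at most $N^j+Cj^2(2N)^j$ closed sets of diameter at most $2^{-j}d$. The fractal dimension of $\cM$ in $Y$ is therefore at most $\log_2(2N)$.

\smallskip\noindent{\bf Step 3: Exponential attraction.} For $n=\lfloor s/T\rfloor$ we have $S_s\cS\subset S_{nT}\cS$ and $E_n\subset\cM$. Thus $\dist(S_s\cS,\cM)\le2d\,2^{-s/T}$. Let $\omega$ be the constant in \eqref{lip} for solutions in $\cB\cup\cS$. Since $\cK\subset\cS$, Lemma \ref{le:ball} gives
\[
\dist(S_{t+s}\cB,\cM)\le Ce^{\omega s-\gamma t}+2d\,2^{-s/T},\qquad t,s\ge0.
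\]
The choice $s=\gamma t/(2\omega)$ shows that $\cM$ attracts $\cB$ exponentially. Every bounded set enters $\cB$ in finite time, so it is attracted at the same rate.
\end{proof}

\section{Open Questions}
The number $m$ in \eqref{claim} is found by contradiction, so the proof gives no explicit bound on the dimension of $\cA$ in terms of $k$ and $L$. It would be useful to have one. We have also used, through \eqref{energy}, that the damping is linear and acts on all of $\Omega$. We do not know whether the one-sided argument extends to the nonlinear, localized damping of \cite{GLW}.

\section{Appendix: Terminology for Dynamical Systems}
For $B,D\subset Y$, let $\dist(B,D)=\sup_{\xi\in B}\inf_{\eta\in D}\|\xi-\eta\|_Y$. The set $D$ \emph{attracts} $B$ if $\dist(S_tB,D)\to0$ as $t\to\infty$. It is \emph{absorbing} if, for each bounded $B$, it contains $S_tB$ for all large $t$. A \emph{compact global attractor} is a compact set $\cA$ which attracts all bounded sets and satisfies $S_t\cA=\cA$ for $t\ge0$.

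The \emph{fractal dimension} of a compact set is $\limsup_{\epsilon\to0}\log n(\epsilon)/\log(1/\epsilon)$, where $n(\epsilon)$ is the least number of sets of diameter at most $\epsilon$ that cover it. An \emph{exponential attractor} is a compact, forward invariant set $\cM$ of finite fractal dimension such that, for some $\beta>0$, every bounded $B$ satisfies $\dist(S_tB,\cM)\le C(B)e^{-\beta t}$. Finite dimension in $Y$ implies finite dimension in the weaker space $L^2(\Omega)\times H^{-2}(\Omega)$, which is used for the generalized exponential attractors of \cite{HLW}.

\begin{theorem}[{\cite[Chapter 2]{BV}}]\label{th:classical}
Let $S_t$ be a semigroup of continuous maps on a Banach space. If a compact set $\cK$ attracts every bounded set, then there is a compact global attractor, and it is contained in $\cK$.
\end{theorem}

\end{document}
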